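\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{hyp}[theorem]{Hypothesis}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Rot}{\mathsf{Rot}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\Nk}{\mathcal{N}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Indexing Necklaces and Irreducible Polynomials\\ in Nearly Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kopparty, Kumar and Saks showed that the monic irreducible polynomials of degree $n$ over $\F_q$ can be indexed in time $\poly(n,\log q)$ with $O(n\log q)$ bits of advice. We reduce the time to $O((n\log q)^{1+\eps})$, for any $\eps>0$, and the advice to $O(\log n\cdot\log q)$ bits. The inverse bijection is computable in polynomial time. Under the quasi-Riemann hypothesis for Dedekind zeta functions, proofs of which were announced this year, a deterministic polynomial-time preprocessing step replaces the advice altogether.

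The combinatorial ingredient is an algorithm that indexes and reverse-indexes necklaces in time $\Ot(n\log q)$. The best previous indexing algorithms were cubic in $n$.
\end{abstract}

\section{Introduction}

Let $I_{q,n}$ be the set of monic irreducible polynomials of degree $n$ over $\F_q$. Alon, Goldreich, H{\aa}stad and Peralta~\cite{AGHP} asked for an efficient way to turn a number $i$ into ``the $i$th element'' of $I_{q,n}$. Kopparty, Kumar and Saks~\cite{KKS} gave a polynomial-time solution, which receives a primitive polynomial as advice. It first turns $i$ into a necklace, that is, a word up to cyclic rotation, and then turns the necklace into a polynomial. The fastest known implementations of the first step take time cubic in $n$.

The input and the output both have about $n\log q$ bits. We show that the whole computation can be done in time nearly linear in this quantity, with far less advice.

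\subsection{The indexing problem}

Write $[t]=\{0,\ldots,t-1\}$. An {\em indexing} of a finite set $S$ is a bijection $[|S|]\to S$, and {\em reverse-indexing} means computing its inverse. The designer of the algorithm may choose the bijection. For our sets $|S|$ is computed within the stated time, so indices that are too large are detected.

All algorithms are deterministic, and time means bit operations on a random access machine. The notation $\Ot$ hides factors polynomial in $\log(n\log q)$. The field $\F_q$, with $q=p^e$, is given as $\F_p[Z]/(h)$. {\em Advice} is a string that may depend on this field and on $n$, but not on the index.

\subsection{Main results}

Our first theorem is unconditional and uses no preprocessing.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is an algorithm that, for all prime powers $q$ and all $n\ge2$, indexes $I_{q,n}$ in time $O((n\log q)^{1+\eps})$ using $O(\log n\cdot\log q)$ bits of advice. When $q\ge n^4$, $O(\log q)$ bits suffice. Given the same advice, the inverse bijection is computable in time $\poly(n,\log q)$.
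\end{theorem}

The exponent $1$ is optimal because of the length of the output. Removing the advice entails constructing an irreducible polynomial deterministically. For this we use the following statement.

\begin{hyp}[QRH]\label{hyp}
There is a $\delta>0$ such that no Dedekind zeta function has a zero with real part greater than $1-\delta$.
\end{hyp}

Proofs of QRH have been announced by Cureton and Thorner~\cite{CT} and by Liu~\cite{Liu}, building on work of OpenAI~\cite{OAIa}. These are recent preprints that we have not checked, so we keep QRH as an explicit assumption.

\begin{theorem}\label{thm:noadvice}
Assume QRH and fix $\eps>0$. There is an algorithm without advice that, after preprocessing $\F_q$ and $n$ in time $\poly(n,\log q)$, indexes $I_{q,n}$ in time $O((n\log q)^{1+\eps})$ per index and reverse-indexes it in time $\poly(n,\log q)$. For bounded $q$ this holds without QRH.
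\end{theorem}

Both theorems rest on the following one. A word is {\em aperiodic} if all its rotations are distinct.

\begin{theorem}\label{thm:neck}
The necklaces of length $n$ over $[q]$ can be indexed and reverse-indexed in time $\Ot(n\log q)$. The same holds for the aperiodic necklaces.
\end{theorem}

Our order on necklaces is not the lexicographic one. So we do not speed up lexicographic unranking, or the application to BCH codes in~\cite{KKS} that depends on it.

\subsection{Related Work}

Polynomial-time indexing of necklaces was found independently in~\cite{KKS} and by Kociumaka, Radoszewski and Rytter~\cite{KRR}. The latter rank in $O(n^2\log q)$ and unrank in $O(n^3\log^2q)$ word operations; see also Sawada and Williams~\cite{SW}. Ryabko~\cite{Rya} gave nearly linear enumerative codes for words without cyclic symmetry. Our decomposition of necklaces is modelled on the product identity of Metropolis and Rota~\cite{MR}.

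Normal bases give a classical correspondence between aperiodic necklaces and irreducible polynomials. Bshouty, Diab, Kawar and Shahla~\cite{BDKS} use it to list the polynomials and their roots with $\Ot(n^2)$ field operations for each. For a general normal basis, conversion to a power basis is known in subquadratic time~\cite{GJS}, which is not enough here.

Couveignes and Lercier used elliptic curves to build normal bases with fast multiplication~\cite{CL09}, and to generate {\em random} irreducible polynomials in time nearly linear in $n$~\cite{CL13}. The use of isogeny fibres and of a small auxiliary extension in Section~\ref{sec:irr} is theirs. Section~\ref{sec:noadvice} uses Gauss periods as in Adleman and Lenstra~\cite{AL}. It multiplies them by convolutions, an idea going back to Rader (see~\cite{Ber22}), and adapts the lifting technique of Kedlaya and Umans~\cite{KU}.

\paragraph{Recent work:}
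OpenAI~\cite{OAIb} announced deterministic polynomial-time factoring over $\F_p$, based on a zero-free half-plane for Hecke $L$-functions. By Shoup's reduction~\cite{Sho90}, this gives one irreducible polynomial of each degree. Together with Fact~\ref{fact:len} below and~\cite{KKS}, it yields indexing and reverse-indexing in {\em some} polynomial time without advice. We regard that consequence as known. What Theorem~\ref{thm:noadvice} adds is the nearly linear time per index.

\subsection{Organization of the paper}

Section~\ref{sec:neck} treats necklaces. Section~\ref{sec:irr} proves Theorem~\ref{thm:main}, and Section~\ref{sec:noadvice} proves Theorem~\ref{thm:noadvice}. Section~\ref{sec:open} lists open problems.

\section{Indexing necklaces}\label{sec:neck}

\subsection{Strategy for the algorithm}

The earlier algorithms run a binary search over all $q^n$ words, and so solve about $n\log q$ counting problems. We instead attach to each word a binary {\em mask}. After the weight and the period of the mask are chosen, a necklace consists of two independent pieces: the necklace of its mask, and the remaining data up to the symmetries of the mask. One division with remainder splits the index between the pieces. Each piece is again a necklace problem, and the recursion has logarithmic depth.

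\subsection{Notation and Preliminaries}

Let $\Rot$ rotate a word one place to the right. The {\em symmetry} of a word is the largest $s$ such that the word is an $s$th power. For a rotation-invariant set $X$ of words of length $k$, let $\Nk(X)$ be its set of aperiodic necklaces, and let $\nu(X)=|\Nk(X)|$. If $X^{(d)}$ is the set of $d$th powers in $X$, M\"obius inversion gives
\begin{equation}\label{eq:mob}
\nu(X)=\frac1k\sum_{d\mid k}\mu(d)\,|X^{(d)}|.
\end{equation}
An indexing algorithm outputs one word from the requested necklace, which we call its {\em representative}.

Let $B(k,j)$ be the set of binary words of length $k$ with $j$ ones. Let $C(k,w)$ be the set of words of $k$ nonnegative integers with sum $w$, so that $|C(k,w)|=\binom{k+w-1}{k-1}$. The $d$th powers in these sets correspond to $B(k/d,j/d)$ and $C(k/d,w/d)$, taken to be empty if a parameter is not an integer.

\begin{fact}[see \cite{BZ,Ber98}]\label{fact:arith}
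Multiplication, division, radix conversion and integer roots of $b$-bit numbers take time $b\,(\log b)^{O(1)}$. So does summing a sequence of positive integers, by binary splitting, if its first term and the ratios of its consecutive terms are given with $b$ bits in total.
\end{fact}

In particular, when all parameters are at most $n$, formula~\eqref{eq:mob} gives $\nu(B(k,j))$ and $\nu(C(k,w))$ in time $\sum_{d\mid k}\Ot(k/d)=\Ot(k)$. Here and below, terms of different lengths are added from the shortest to the longest.

Suppose a set is divided into classes with labels in $\{0,\ldots,n\}$, and the partial sums of the class sizes are computable in time $T$. Binary search then converts an index into a label and an index within that class, in time $\Ot(T)$. We call this {\em selecting} the label.

\subsection{Splitting an index along a mask}\label{sec:mask}

Let $X$ be a rotation-invariant set of words of length $k$, with a map $X\to\{0,1\}^k$, the mask, that commutes with $\Rot$. Let $X_u$ be the set of words with mask $u$. If $u$ has symmetry $s$, then $X_u$ contains no $d$th power unless $d\mid s$. We assume that, for $d\mid s$, the number of $d$th powers in $X_u$ depends only on $d$ and the weight $j$ of $u$. Call it $\phi(j,d)$.

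\begin{lem}\label{lem:mask}
Fix representatives for the binary necklaces. The elements of $\Nk(X)$ correspond bijectively to the following choices:
\begin{enumerate}
\item a weight $j$, and a divisor $s$ of $\gcd(k,j)$;
\item a necklace in $\Nk(B(k/s,j/s))$, with representative $u_0$;
\item an orbit of size $s$ of the group $\langle\Rot^{k/s}\rangle$ on $X_u$, where $u=u_0^s$.
\end{enumerate}
The number of choices in (3) is $\frac1s\sum_{d\mid s}\mu(d)\phi(j,d)$. The number of necklaces with $j<J$ is
\begin{equation}\label{eq:J}
\frac1k\sum_{d\mid k}\mu(d)\sum_{j<J,\ d\mid j}\binom{k/d}{j/d}\phi(j,d),
\end{equation}
and the number with a given $j$ and with $s<S$ is
\begin{equation}\label{eq:S}
\frac1k\sum_{d\mid\gcd(k,j)}\mu(d)\,\phi(j,d)\sum_{s<S,\ d\mid s\mid\gcd(k,j)}\frac ks\,\nu(B(k/s,j/s)).
\end{equation}
\end{lem}
\begin{proof}
The masks of the words in a necklace form a binary necklace. This determines $j$, $s$ and $u$. The words in the necklace that have mask $u$ form one orbit of the stabilizer $\langle\Rot^{k/s}\rangle$ of $u$. A rotation that fixes a word also fixes its mask, so the necklace is aperiodic exactly when this orbit has size $s$. The subgroup of order $d$ fixes exactly the $d$th powers, so M\"obius inversion gives the first count. The other two are instances of~\eqref{eq:mob}, since there are $\frac ks\nu(B(k/s,j/s))$ binary words of weight $j$ and symmetry $s$.
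\end{proof}

The {\em mask step} selects $j$ using~\eqref{eq:J} and selects $s$ using~\eqref{eq:S}. It then divides the remaining index by the number of choices in (3). The quotient is an index for (2), and the remainder is an index for (3). The inner sum of~\eqref{eq:S} always costs $\Ot(k/d)$.

\subsection{Indexing binary necklaces of fixed weight}

For $j\ge1$, the map $(x_1,\ldots,x_j)\mapsto10^{x_1}\cdots10^{x_j}$ induces a bijection between $\Nk(C(j,k-j))$ and $\Nk(B(k,j))$. Exchanging zeros and ones therefore gives a bijection between $\Nk(C(k,w))$ and $\Nk(C(w,k))$ for $k,w\ge1$.

Call a request to index $\Nk(C(k,w))$ {\em proper} if $2\le k\le w$. The sets $B(k,0)$, $B(k,k)$, $C(k,0)$ and $C(1,w)$ have at most one aperiodic necklace, and requests for them are trivial. By the bijections above, every other request for $B(k,j)$, or for $C(k,w)$ with $w<k$, becomes a proper or trivial one. Translating the answer back takes time $\Ot(k)$.

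\begin{lem}\label{lem:binary}
The set $\Nk(B(n,j))$ can be indexed in time $\Ot(n)$.
\end{lem}
\begin{proof}
It suffices to answer a proper request for $C(k,w)$ with $k+w\le n$. Take the mask of a word to be its reduction modulo 2. A word whose mask $u$ has weight $j$ is uniquely $u+2y$, with $y\in C(k,w')$ and $w'=(w-j)/2$. Hence $\phi(j,d)=|C(k/d,w'/d)|$.

For fixed $d$, the nonzero terms of the inner sum in~\eqref{eq:J} have $j$ in an arithmetic progression of difference $2d$. Consecutive terms have a ratio that is an explicit fraction of $O(\log n)$ bits. By Fact~\ref{fact:arith} this sum costs $\Ot(k/d)$. So the mask step costs $\Ot(k)$.

It remains to index the orbits of size $s$ of $\langle\Rot^{k/s}\rangle$ on $C(k,w')$. A word $y$ of symmetry $t$ has $k/t$ rotations. The group acts freely on them exactly when $\gcd(s,t)=1$. In that case its orbits are represented by the words $\Rot^o(y)$ with $o\in[k/(st)]$. So an orbit is specified by
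\begin{itemize}
\item a divisor $t$ of $\gcd(k,w')$ that is coprime to $s$,
\item a necklace in $\Nk(C(k/t,w'/t))$, and
\item an offset $o\in[k/(st)]$.
\end{itemize}
The size of class $t$ is computable in time $\Ot(k/t)$. So we select $t$ and split off $o$ in time $\Ot(k)$. We then recursively obtain representatives $u_0$ and $y_0$ from $\Nk(B(k/s,j/s))$ and $\Nk(C(k/t,w'/t))$, and output
\[
u_0^s+2\,\Rot^o(y_0^t).
\]

Thus a proper request costs $\Ot(k)$ and creates at most two proper requests. Their parameters are $\{j/s,(k-j)/s\}$ and $\{k/t,w'/t\}$. Since $j(k-j)\le kw/4$ and $kw'\le kw/2$, the product of the parameters at least halves. The recursion therefore has depth $O(\log n)$.

To bound the work at one depth, put $H(k,w)=\log_2\binom{k+w}{k}$. This function is symmetric and increasing in each argument, and $H(k,w)\ge k$ when $k\le w$. Now $\binom{k+w}{k}$ counts the words of length $k$ with sum {\em at most} $w$. The map $(u,y)\mapsto u+2y$ is injective, so
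\[
H(j,k-j)+H(k,w')\le H(k,w).
\]
The values of $H$ at any one depth therefore sum to at most $n$, and so do the lengths $k$. The total time is $\Ot(n)$.
\end{proof}

\subsection{Indexing necklaces over large alphabets}

\begin{lem}\label{lem:large}
The set $\Nk([q]^n)$ can be indexed in time $\Ot(n\log q)$.
\end{lem}
\begin{proof}
We solve the problem for $[q']^k$, where $k\le n$ and $q'^k\le q^n$. If $k=1$, the index is the word. Let $k\ge2$ and put $M(b)=\nu([b]^k)$, which is computable by~\eqref{eq:mob}.

Order the necklaces by their largest letter. For index $i$, this letter is the $a\ge1$ with $M(a)\le i<M(a+1)$. There are $c^{k-1}$ necklaces in which the largest letter is $c$ and occurs once, and all of them are aperiodic. Hence
\[
\frac{(b-1)^k}{k}\le\sum_{c<b}c^{k-1}\le M(b)\le\frac{b^k}{k}\qquad(b\ge1).
\]
It follows that $(a-1)^k\le ki<(a+1)^k$. So $a$ is $\lfloor(ki)^{1/k}\rfloor$ or one more, and one value of $M$ decides which. Replace $i$ by $i-M(a)$.

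Let $X$ be the set of words with largest letter $a$, and let the mask mark the positions of $a$. Then $\phi(0,d)=0$, and $\phi(j,d)=a^{(k-j)/d}$ for $j\ge1$. Consecutive nonzero terms of the inner sum in~\eqref{eq:J} have ratios of $O(\log(kq'))$ bits. So the mask step costs $\Ot(k\log q')$. Lemma~\ref{lem:binary} supplies the mask $u=u_0^s$.

A word in $X_u$ consists of $s$ blocks, each with $(k-j)/s$ free letters from $[a]$, and $\Rot^{k/s}$ rotates the blocks. By radix conversion, the orbits of size $s$ are the aperiodic necklaces of length $s$ over the alphabet $[a^{(k-j)/s}]$. We index these recursively.

An aperiodic word is not constant, so $0<j<k$ and hence $s\le k/2$. Also $(a^{(k-j)/s})^s\le q'^k$. There are thus $O(\log n)$ rounds, each of cost $\Ot(n\log q)$.
\end{proof}

\subsection{Putting things together}

\begin{proof}[Proof of Theorem~\ref{thm:neck}]
Lemma~\ref{lem:large} indexes the aperiodic necklaces. To reverse-index them we use the same recursion, with each call returning both the index and the representative of its input.

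Given a word, read off its largest letter (where needed), its mask, and the numbers $j$ and $s$. The first recursive call returns the index of the mask and the word $u_0$. Rotate the input so that its mask is $u_0^s$. The rotated word is determined up to $\langle\Rot^{k/s}\rangle$.

In Lemma~\ref{lem:large}, the second call is made on the word of blocks. In Lemma~\ref{lem:binary}, it is made on the aperiodic root of $y$ and returns $y_0$. We then find $o'$ with $y=\Rot^{o'}(y_0^t)$ and set $o=o'\bmod k/(st)$.

Symmetries and rotations are found by linear-time string matching. The index is assembled from the same partial sums as before, and the representative is assembled as before. The recursion tree is unchanged, and so is the time bound.

Finally, an arbitrary necklace is the $t$th power of a unique aperiodic necklace of length $n/t$, for a unique $t\mid n$. Selecting $t$ takes time $\Ot(n\log q)$.
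\end{proof}

\section{Indexing irreducible polynomials}\label{sec:irr}

We use fast polynomial arithmetic~\cite{GG} freely, together with two further results. A finite field is {\em explicit} if it is given by the multiplication table of a basis over $\F_p$.

\begin{fact}[Kedlaya and Umans~\cite{KU}]\label{fact:KU}
Let $K$ be a field of order $Q$, given as a quotient of $\F_p[Z]$, and let $f\in K[X]$ be irreducible of degree $n$. For every $\eps>0$, composition of two polynomials of degree less than $n$ modulo $f$ takes time $O((n\log Q)^{1+\eps})$. So does computing the minimal polynomial over $K$ of an element of $K[X]/(f)$.
\end{fact}

\begin{fact}[Lenstra~\cite{Len}]\label{fact:len}
In deterministic polynomial time one can find an isomorphism between two explicit finite fields of the same order, and a normal basis over $\F_p$ of an explicit finite field.
\end{fact}

Identify $[q]$ with $\F_p^e$, and so with $\F_q$, by base-$p$ digits. The next lemma is the classical link with necklaces.

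\begin{lem}\label{lem:link}
Let $M$ be an extension of $\F_q$ of degree $n$, and let $\sigma$ generate its Galois group. Let $\Phi:[q]^n\to M$ be an $\F_p$-linear bijection with $\Phi\circ\Rot=\sigma\circ\Phi$. Sending $x$ to the minimal polynomial of $\Phi(x)$ induces a bijection $\Nk([q]^n)\to I_{q,n}$. If $M$, the embedding of $\F_q$ and the matrix of $\Phi$ are explicit, its inverse is computable in polynomial time.
\end{lem}
\begin{proof}
The map $\Phi$ carries aperiodic necklaces to Galois orbits of size $n$, and these are the root sets of the elements of $I_{q,n}$. Given $P\in I_{q,n}$, find an isomorphism $\F_q[X]/(P)\to M$ by Fact~\ref{fact:len}. Composing it with one of the first $e$ powers of the $p$th power map makes it $\F_q$-linear. The image of $X$ is then a root of $P$, and linear algebra gives its preimage under $\Phi$.
\end{proof}

In view of Theorem~\ref{thm:neck}, we need a map $\Phi$ for which the minimal polynomial of $\Phi(x)$ is computable in nearly linear time.

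\subsection{The advice}

If $q\ge n^4$, put $m=1$. Otherwise let $m$ be a prime that does not divide $n$ and satisfies $4\log_2n\le m=O(\log n)$. Such a prime exists by Chebyshev's estimates. Put
\[
Q=q^m\ge n^4,\qquad K=\F_Q,\qquad L=\F_{Q^n},\qquad M=\F_{q^n}.
\]
Since $\gcd(m,n)=1$, we have $L=K\otimes_{\F_q}M$. The $Q$th power map $\sigma$ generates the Galois groups of both $L/K$ and $M/\F_q$. Write $\Tr$ for $\Tr_{L/K}$.

\begin{lem}\label{lem:exist}
There are an elliptic curve $E/K$, a point $T\in E(K)$ of order $n$, a point $B=(\xi,\upsilon)\in E(L)$ and an element $\lambda\in K$ such that
\begin{enumerate}
\item $\sigma B=B+T$, $\;2B\notin\langle T\rangle$ and $L=K(\xi)$;
\item the conjugates $\theta_i=\sigma^i\theta$ of $\theta=1/(\xi-\lambda)$ form a basis of $L$ over $K$.
\end{enumerate}
\end{lem}
\begin{proof}
Every integer $t$ with $|t|\le2\sqrt Q$ and $p\nmid t$ is the trace of Frobenius of an elliptic curve over $K$~\cite{Wat}. This range contains two consecutive solutions of $t\equiv Q+1\pmod{n^2}$. At least one of them is prime to $p$; if $p\mid n$, both are. So some $E$ has $n^2\mid\#E(K)$. The group $E(K)$ is a product of at most two cyclic groups, so it has a point $T$ of order $n$.

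The isogeny $\sigma-1$ is surjective on geometric points, so $\sigma B=B+T$ has a solution. Every solution lies in $E(L)$, and the solutions form a coset of $E(K)$. There are at least $(n^2-1)^2>4n$ of them, while at most $4n$ points satisfy $2B\in\langle T\rangle$. Choose $B$ with $2B\notin\langle T\rangle$. Then the conjugates $\xi_i=\sigma^i\xi=x(B+iT)$, for $i\in\Z/n\Z$, are distinct. Hence $L=K(\xi)$.

For (2) we follow Artin's proof of the normal basis theorem. Let $f$ be the minimal polynomial of $\xi$, and let $\Delta(Y)=\det\bigl(1/(\xi_{i+j}-Y)\bigr)_{i,j}$. Exactly one entry in each row and each column has a pole at $\xi_0$. So $\Delta$ has a pole of order $n$ there, and $f^n\Delta$ is a nonzero polynomial of degree at most $n(n-1)<Q$. Any $\lambda\in K$ with $\Delta(\lambda)\ne0$ satisfies (2).
\end{proof}

The advice consists of a description of $K$ and of the embedding of $\F_q$, a Weierstrass equation for $E$, the point $T$, and the elements $\Tr\xi$, $\Tr\upsilon$ and $\lambda$. Its length is $O(\log Q)=O(m\log q)$, as Theorem~\ref{thm:main} requires. Note that $\Ot(n)$ operations in $K$ take time $\Ot(n\log q)$.

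\subsection{Computing in the normal basis}

A sum of $n$ rational functions of bounded degree can be computed with $\Ot(n)$ field operations, by adding along a balanced binary tree. We use this twice.

\begin{lem}\label{lem:setup}
From the advice, $\Ot(n)$ operations in $K$ give the minimal polynomial $f$ of $\xi$, and give $\upsilon$ as a polynomial in $\xi$.
\end{lem}
\begin{proof}
Compute all multiples $iT=(x_i,y_i)$ with $0<i<n$. By the addition law, each coordinate of $P+iT$ is a function of $P=(x,y)$ of the form $(u(x)+v(x)y)/(x-x_i)^3$, with $u$ and $v$ of bounded degree. So we can compute
\[
\mathcal X=\sum_{i\in[n]}x(P+iT),\qquad \mathcal Y=\sum_{i\in[n]}y(P+iT)=U(x)+V(x)y.
\]
All denominators split over $K$, so none vanishes at $\xi$.

By V\'elu's formulas~\cite{Vel}, $\mathcal X$ and $\mathcal Y$ are, up to additive constants, Weierstrass coordinates on $E/\langle T\rangle$. In particular $\mathcal X$ is a rational function of $x$ of degree $n$. Since $\mathcal X(B)=\Tr\xi$, the numerator of $\mathcal X-\Tr\xi$ in lowest terms is a scalar multiple of $f$.

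If $V(\xi)=0$, then $\mathcal X$ and $\mathcal Y$ take the same values at $B$ and $-B$, which forces $2B\in\langle T\rangle$. So $V(\xi)\ne0$, and $\upsilon=(\Tr\upsilon-U(\xi))/V(\xi)$.
\end{proof}

From now on $L$ is represented as $K[X]/(f)$. The ring $S=K[z]/(z^n-1)$ acts on $L$ with $z$ acting as $\sigma$. The map $c\mapsto c\cdot\theta$ is a bijection $S\to L$.

\begin{lem}\label{lem:convert}
The map $c\mapsto c\cdot\theta$ and its inverse each take $\Ot(n)$ operations in $K$.
\end{lem}
\begin{proof}
We first write
\[
\theta_i=\frac{u_i(\xi)+v_i(\xi)\upsilon}{w_i(\xi)},
\]
where $u_i,v_i,w_i\in K[X]$ have degree at most an absolute constant $D$, and $w_i(\xi)\ne0$. For $i=0$ this is clear. For $i\ne0$, the addition law gives $x(P+iT)-\lambda=G_i(P)/(x-x_i)^2$, with $G_i$ a polynomial in $x,y$ of bounded degree. Multiply numerator and denominator of the reciprocal by $G_i(-P)$. The new denominator $w_i=G_i(P)G_i(-P)$ lies in $K[x]$, and
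\[
w_i(\xi)=(\xi-x_i)^4(\xi_i-\lambda)(\xi_{-i}-\lambda)\ne0.
\]
To compute $c\cdot\theta=\sum c_i\theta_i$, form $\sum c_iu_i/w_i$ and $\sum c_iv_i/w_i$ and reduce modulo $f$.

For the inverse, suppose $\gamma=c\cdot\theta$. Then, in $S$,
\[
\sum_i\Tr(\gamma\theta_i)z^i=c(z)\sum_i\Tr(\theta\theta_i)z^i.
\]
The last sum is a unit because the trace form is nondegenerate. So it suffices to compute all the numbers $\Tr(\gamma\theta_i)$ for a given $\gamma$. These follow from the numbers $\Tr(\gamma'\xi^j/w_i(\xi))$ with $j\le D$ and $\gamma'\in\{\gamma,\gamma\upsilon\}$.

Build a balanced product tree over the $w_i$. For a node with product $W$, put
\[
\tau_W(j)=\Tr(\gamma'\xi^j/W(\xi)),\qquad0\le j\le\deg W+D.
\]
If the children of $W$ are $W'$ and $W''=\sum_lb_lX^l$, then $\tau_{W'}(j)=\sum_lb_l\tau_W(j+l)$. This is one polynomial multiplication. At the root we use the identity
\begin{equation}\label{eq:trace}
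\sum_{j\ge0}\Tr(\rho\,\xi^j)X^{-j-1}=\frac{g(X)}{f(X)},\qquad\text{where }\deg g<n\text{ and }g(\xi)=\rho f'(\xi),
\end{equation}
with $\rho=\gamma'/W(\xi)$. It holds for every $\rho\in L$ by partial fractions. Each level of the tree costs $\Ot(n)$.
\end{proof}

\subsection{Descending to $\F_q$}

\begin{lem}\label{lem:descent}
In time $O((n\log q)^{1+\eps})$ one can find a unit $g\in S$ such that $\eta=g\cdot\theta$ lies in $M$.
\end{lem}
\begin{proof}
If $m=1$, take $g=1$. Otherwise $q<n^4$, so $\log Q=O(\log^2n)$.

Given $\xi^{q^j}$, we can raise any element of $L$ to the power $q^j$. To do so, raise its coefficients to the power $q^{j\bmod m}$ and perform one modular composition. Starting from $\xi^q$, doubling gives $\xi^{q^n}$ with $O(\log n)$ compositions. The $q^n$th power map generates the Galois group of $L/M$. So, for a basis $\omega_1,\ldots,\omega_m$ of $K$ over $\F_q$, another $O(m^2)$ compositions give the elements
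\[
\eta_j=\Tr_{L/M}(\omega_j\theta)\in M.
\]
By Fact~\ref{fact:KU}, applied with $\eps/2$, this fits in the time bound. Use Lemma~\ref{lem:convert} to write $\eta_j=c_j\cdot\theta$.

If $(\omega_j^*)$ is the trace-dual basis, then $\theta=\sum\omega_j^*\eta_j$, so $\sum\omega_j^*c_j=1$ in $S$. Hence no root of $z^n-1$ is a root of all the $c_j$.

The annihilator of $\eta_j$ in $K[z]$ is generated by $(z^n-1)/\gcd(c_j,z^n-1)$. This polynomial lies in $\F_q[z]$, because elements of $M$ that are independent over $\F_q$ remain independent over $K$. Let $n'$ be the largest divisor of $n$ prime to $p$, and put
\[
D_0=z^{n'}-1,\qquad D_j=\gcd(D_{j-1},c_j),\qquad h_j=D_0D_j/D_{j-1}.
\]
All of these lie in $\F_q[z]$. At a root of $z^n-1$, the polynomial $h_j$ is nonzero exactly when $j$ is the first index for which $c_j$ is nonzero there. So $g=\sum h_jc_j$ vanishes at no root of $z^n-1$ and is a unit. Finally, $g\cdot\theta=\sum h_j\cdot\eta_j\in M$.
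\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $g$ is a unit, the conjugates of $\eta$ are independent over $K$, and so form a basis of $M$ over $\F_q$. Thus $\Phi(x)=\sum x_i\sigma^i\eta$ satisfies the hypotheses of Lemma~\ref{lem:link}. This gives the following algorithm.

\medskip
\noindent{\bf \underline{The Indexing Algorithm:}}\\
{\bf Input:} $\F_q$, $n$, and $i\in[|I_{q,n}|]$\\
{\bf Advice:} $K$, $E$, $T$, $\Tr\xi$, $\Tr\upsilon$, $\lambda$
\begin{enumerate}
\item Compute $f$ and $\upsilon$ (Lemma~\ref{lem:setup}), and then $g$ (Lemma~\ref{lem:descent}).
\item Compute the representative $x$ of the $i$th aperiodic necklace (Theorem~\ref{thm:neck}).
\item Compute $\alpha=\bigl(g\sum_jx_jz^j\bigr)\cdot\theta=\Phi(x)$ (Lemma~\ref{lem:convert}).
\item Output the minimal polynomial of $\alpha$ over $K$ (Fact~\ref{fact:KU}).
\end{enumerate}

Since $\sigma$ generates both Galois groups, $\alpha$ has the same minimal polynomial over $K$ as over $\F_q$. When $m>1$, moving a coefficient between $\F_q$ and $K$ is linear algebra in dimension $O(\log^2n)$. Every step therefore takes time $O((n\log q)^{1+\eps})$. Reverse-indexing follows from Lemma~\ref{lem:link} and Theorem~\ref{thm:neck}.
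\end{proof}

\section{Removing the advice}\label{sec:noadvice}

For bounded $q$ there are only $\poly(n)$ advice strings. We can test each in polynomial time, by running the computation of Lemma~\ref{lem:setup} and checking the conclusions of Lemma~\ref{lem:exist}. This proves the last sentence of Theorem~\ref{thm:noadvice}.

For large $q$ we do not know how to find the curve $E$ deterministically. We use a cyclic number field instead, in which Frobenius permutes an integral basis. We compute minimal polynomials from traces without passing to a power basis. Throughout this section $N=en\ge2$.

\subsection{An auxiliary prime}

QRH enters only through the following effective Chebotarev theorem.

\begin{fact}[Frei, Sofos and Widmer~\cite{FSW}; see {\cite[Section 3]{BS}}]\label{fact:cheb}
Assume QRH. Let $F/\Q$ be Galois of degree $n_F$ and absolute discriminant $\Delta_F$, and let $\mathcal C$ be a conjugacy class in its Galois group. For $x>2$, the number of unramified primes up to $x$ with Frobenius class $\mathcal C$ is
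\[
\frac{|\mathcal C|}{n_F}\Bigl(\operatorname{Li}(x)+O_\delta\bigl(x^{1-\delta}(\log\Delta_F+n_F\log x)\bigr)\Bigr).
\]
\end{fact}

\begin{lem}\label{lem:prime}
Assume QRH. There are $c\in\{1,2\}$ and a prime $r\le\poly(N,\log p)$, with $r\ne p$ and $r\equiv1\pmod{cN}$, such that $p$ has order $N$ in the group $G=\F_r^*/(\F_r^*)^{cN}$. Moreover $c=1$ unless $p\mid2N$.
\end{lem}
\begin{proof}
Let $F_0=\Q(\zeta_{4N})$ and $F=F_0(p^{1/2N})$. Then $F/\Q$ is Galois, and $F/F_0$ is cyclic of some degree $b\mid2N$. The real number $p^{b/2N}$ is fixed by the Galois group of $F/F_0$, so it lies in the abelian field $F_0$. It therefore generates a real Galois extension of $\Q$. Its minimal polynomial is $X^{2N/b}-p$, so $b\in\{N,2N\}$. If $b=N$, then $\sqrt p\in F_0$, and so $p\mid2N$.

The field $F$ has degree $O(N^2)$ and is ramified exactly at the primes dividing $2Np$. Hence $\log\Delta_F=O(N^2\log(Np))$~\cite[Proposition 6]{Ser}. Apply Fact~\ref{fact:cheb} to the class of a generator of the Galois group of $F/F_0$. We obtain a prime $r\le\poly(N,\log p)$, not dividing $2Np$, with $r\equiv1\pmod{4N}$ and residue degree $b$ in $F$. This residue degree is the order of $p$ in $\F_r^*/(\F_r^*)^{2N}$. Take $c=1$ if $b=2N$, and $c=2$ if $b=N$.
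\end{proof}

\subsection{Multivariate power sums}

The next lemma is a transposed form of the multipoint evaluation algorithm of~\cite{KU}. We include the proof.

\begin{lem}\label{lem:sums}
Fix a constant $v$. Let $d,\Lambda\ge2$, $\;1\le u\le v$ and $g\le2d^v$. Given points $z_1,\ldots,z_g\in(\Z/\Lambda)^u$ and weights $w_1,\ldots,w_g\in\Z/\Lambda$, all the sums
\[
S_{\mathbf i}=\sum_{l=1}^gw_l\,z_{l,1}^{i_1}\cdots z_{l,u}^{i_u}\qquad(\mathbf i\in[d]^u)
\]
can be computed in time $(g+d^u)\,d^3\log\Lambda$, up to a factor polynomial in $\log(d\log\Lambda)$.
\end{lem}
\begin{proof}
We suppress polylogarithmic factors. Lift the data to integers in $[\Lambda]$. The resulting integer sums lie between $0$ and $g\Lambda^{ud}$. So they are determined by their residues modulo the primes $\pi$ up to a bound $O(d\log\Lambda)$. Fast multimodular reduction of the data, and Chinese remaindering of the answers, cost $(g+d^u)d\log\Lambda$.

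Apply the same reduction to the problem modulo each $\pi$. This leaves $d^2\log\Lambda$ problems, each modulo a prime $\pi'=O(d\log(d\log\Lambda))$.

To solve one of them, make a table indexed by $\F_{\pi'}^u$ that holds the total weight at each point. Along each of the $u$ axes in turn, apply the matrix $(a^i)_{i\in[d],\,a\in\F_{\pi'}}$. The resulting table holds the $S_{\mathbf i}$. Since $u$ is bounded, this costs $g+d^{u+1}$.
\end{proof}

\subsection{The preprocessing}

Find $r$ and $c$ as in Lemma~\ref{lem:prime} by trying the primes in order. Let $\zeta$ be a primitive $r$th root of unity. For each coset $\gamma\in G$, define the Gauss period $\eta_\gamma=\sum_{a\in\gamma}\zeta^a$. We use these standard properties.
\begin{itemize}
\item The periods form a $\Z$-basis of the ring of integers $R$ of the subfield of $\Q(\zeta)$ with Galois group $G$. This group is cyclic of order $cN$ and acts by $\gamma\eta_{\gamma'}=\eta_{\gamma\gamma'}$.
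\item The discriminant of $R$ is a power of $r$, up to sign.
\item The $p$th power map on $R/pR$ is the action of the class of $p$. Hence $R/pR$ is a product of $c$ fields of order $p^N$.
\end{itemize}
The multiplication table of $R$ is computable in time $\poly(r)$.

If $c=1$, put $A=R/pR$. If $c=2$, then $p\le2N$, and we search the $p^2$ elements fixed by the $p$th power map for a nontrivial idempotent. We let $A$ be the ideal that it generates. In both cases $A$ is an explicit field of order $p^N=q^n$. Let $1_A$ be its identity. By Fact~\ref{fact:len}, find a normal element $\theta$ of $A$ over $\F_p$, and a root $\beta$ of $h$ in the subfield of order $q$. We identify $\F_q$ with $\F_p(\beta)$.

Elements of $A$ are stored by their coordinates in the period basis. The {\em lift} $\tilde a\in R$ of $a\in A$ has these coordinates, taken in $[p]$. Every complex conjugate of a lift has absolute value less than $pr$.

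Fix an integer $\kappa>6/\eps$ and put $d=\lceil N^{1/\kappa}\rceil\ge2$. Let $u_1$ and $u_2$ be the least nonnegative integers with $d^{u_1}\ge2n$ and $d^{u_2}\ge e$, and put $u=u_1+u_2$. Then $d^u\le2Nd^2$, and so $u\le\kappa+3$.

Find the least prime $\ell\equiv1\pmod r$. By Linnik's theorem, $\ell\le\poly(r)$. Let $\Lambda$ be the least power of $\ell$ that exceeds $2r(pr)^{ud}$, so that $\log\Lambda=O(d\log(pr))$. Hensel lifting gives a ring homomorphism $\iota:\Z[\zeta]\to\Z/\Lambda$. Define
\[
\ev:R/\Lambda R\to(\Z/\Lambda)^G,\qquad\ev(a)=(\iota(\gamma a))_{\gamma\in G}.
\]
This ring homomorphism has matrix $(\iota(\eta_{\gamma\gamma'}))$. The square of its determinant is the discriminant of $R$, which is a unit modulo $\Lambda$. So $\ev$ is an isomorphism. Up to reversing the order of the coordinates, $\ev$ and $\ev^{-1}$ are cyclic convolutions with fixed vectors, which we store. All of this takes time $\poly(n,\log q)$.

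\subsection{Computing minimal polynomials}

\begin{lem}\label{lem:minpoly}
After the preprocessing, the minimal polynomial over $\F_q$ of any $\alpha\in A$ of degree $n$ is computable in time $\Ot(Nd^6\log p)$.
\end{lem}
\begin{proof}
Since $r\le\poly(N,\log p)$, we have $\log\Lambda=\Ot(d\log p)$.

The product of two lifts has coordinates of absolute value less than $rp^2<\Lambda/2$. To see this, multiply in $\Z[X]/(X^r-1)$ and then substitute $1=-\sum_{a\ne0}\zeta^a$. So we can multiply in $A$ by applying $\ev$, multiplying pointwise, applying $\ev^{-1}$ and reducing modulo $p$. This takes time $\Ot(Nd\log p)$. With $O(\log N)$ multiplications we obtain
\[
(a_1,\ldots,a_u)=(\alpha,\alpha^d,\ldots,\alpha^{d^{u_1-1}},\ \beta,\beta^d,\ldots,\beta^{d^{u_2-1}}).
\]

For $\mathbf i\in[d]^u$, consider the integer
\[
t_{\mathbf i}=\Tr_{R/\Z}\bigl(\tilde1_A\,\tilde a_1^{i_1}\cdots\tilde a_u^{i_u}\bigr).
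\]
It satisfies $|t_{\mathbf i}|\le r(pr)^{ud}<\Lambda/2$, and
\[
t_{\mathbf i}\equiv\sum_{\gamma\in G}\ev(\tilde1_A)_\gamma\prod_{l=1}^u\ev(\tilde a_l)_\gamma^{\,i_l}\pmod\Lambda.
\]
Lemma~\ref{lem:sums}, with $g=cN$ and $v=\kappa+3$, therefore gives all the $t_{\mathbf i}$ in time $\Ot(Nd^2\cdot d^3\cdot d\log p)$. Reduce them modulo $p$ and read $\mathbf i$ as the base-$d$ digits of two exponents. We obtain
\[
\Tr_{A/\F_p}(\alpha^i\beta^j)\qquad\text{for all }i<2n\text{ and }j<e.
\]

Put $s_i=\Tr_{A/\F_q}(\alpha^i)$. For each $i$ we now know $\Tr_{\F_q/\F_p}(s_i\beta^j)$ for $j<e$. By~\eqref{eq:trace}, applied to $\F_q/\F_p$, the polynomial part of
\[
h(X)\sum_{j<e}\Tr_{\F_q/\F_p}(s_i\beta^j)X^{-j-1}
\]
takes the value $s_ih'(\beta)$ at $\beta$. This gives each $s_i$ in time $\Ot(\log q)$.

The sequence $(s_i)_{i\ge0}$ is nonzero, because the powers of $\alpha$ span $A$ over $\F_q$. It is annihilated by the minimal polynomial of $\alpha$, which is irreducible. So that polynomial is also the minimal polynomial of the sequence. The fast Euclidean algorithm recovers it from $s_0,\ldots,s_{2n-1}$ in time $\Ot(n\log q)$.
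\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noadvice}]
Write a word $x\in[q]^n$ as $N$ digits $b_0,\ldots,b_{N-1}\in\F_p$, with $e$ consecutive digits for each letter. Put $\Phi(x)=\sum_jb_j\theta^{p^j}$. This is an $\F_p$-linear bijection onto $A$. Rotating $x$ shifts the digits by $e$ places, so $\Phi(\Rot\,x)=\Phi(x)^q$. Thus Lemma~\ref{lem:link} applies.

Given an index, compute $x$ by Theorem~\ref{thm:neck}. The $p$th power map acts as an element of the cyclic group $G$, so the coordinates of $\Phi(x)$ are one cyclic convolution of length $cN$ over $\F_p$. Then apply Lemma~\ref{lem:minpoly}. Since $d^6=O(N^{6/\kappa})$, $\;6/\kappa<\eps$ and $N\log p=n\log q$, the total time is $O((n\log q)^{1+\eps})$. Reverse-indexing follows from Lemma~\ref{lem:link} and Theorem~\ref{thm:neck}.
\end{proof}

\section{Open Problems}\label{sec:open}

Three questions remain.

\begin{enumerate}
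\item Can $I_{q,n}$ be reverse-indexed in nearly linear time? Our approach would need, among other things, a nearly linear algorithm for isomorphisms of finite fields.
\item Can the preprocessing in Theorem~\ref{thm:noadvice} be made nearly linear in $n$? Already for $q=2$, this would construct an irreducible polynomial of every degree deterministically in nearly linear time.
\item Can necklaces be unranked in lexicographic order in time $\Ot(n\log q)$?
\end{enumerate}

\begin{thebibliography}{AGHP92}

\bibitem[AGHP92]{AGHP} N. Alon, O. Goldreich, J. H{\aa}stad and R. Peralta. Simple constructions of almost $k$-wise independent random variables. {\em Random Structures Algorithms} 3, 1992.

\bibitem[AL86]{AL} L. Adleman and H. W. Lenstra, Jr. Finding irreducible polynomials over finite fields. {\em STOC}, 1986.

\bibitem[BDKS16]{BDKS} N. Bshouty, N. Diab, S. Kawar and R. Shahla. Enumerating all the irreducible polynomials over finite field. arXiv:1602.05032.

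\bibitem[Ber98]{Ber98} D. J. Bernstein. Detecting perfect powers in essentially linear time. {\em Math. Comp.} 67, 1998.

\bibitem[Ber22]{Ber22} D. J. Bernstein. Fast norm computation in smooth-degree Abelian number fields. 2022.

\bibitem[BS26]{BS} J. Baldwin and S. Sivek. 3-manifold decision problems and Riemann hypotheses. arXiv:2611.06705.

\bibitem[BZ10]{BZ} R. Brent and P. Zimmermann. {\em Modern Computer Arithmetic}. Cambridge University Press, 2010.

\bibitem[CL09]{CL09} J.-M. Couveignes and R. Lercier. Elliptic periods for finite fields. {\em Finite Fields Appl.} 15, 2009.

\bibitem[CL13]{CL13} J.-M. Couveignes and R. Lercier. Fast construction of irreducible polynomials over finite fields. {\em Israel J. Math.} 194, 2013.

\bibitem[CT26]{CT} Cureton and Thorner. Preprint, 2026, as reported in~\cite{BS}.

\bibitem[FSW26]{FSW} Frei, Sofos and Widmer. Preprint, 2026, Theorem 1.1, as stated in~\cite{BS}.

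\bibitem[GG13]{GG} J. von zur Gathen and J. Gerhard. {\em Modern Computer Algebra}. Third edition, Cambridge University Press, 2013.

\bibitem[GJS20]{GJS} M. Giesbrecht, A. Jamshidpey and \'E. Schost. Subquadratic-time algorithms for normal bases. arXiv:2005.03497.

\bibitem[KKS16]{KKS} S. Kopparty, M. Kumar and M. Saks. Efficient indexing of necklaces and irreducible polynomials over finite fields. {\em Theory of Computing} 12(7), 2016. arXiv:1504.00572.

\bibitem[KRR16]{KRR} T. Kociumaka, J. Radoszewski and W. Rytter. Efficient ranking of Lyndon words and decoding lexicographically minimal de Bruijn sequence. {\em SIAM J. Discrete Math.} 30, 2016.

\bibitem[KU11]{KU} K. Kedlaya and C. Umans. Fast polynomial factorization and modular composition. {\em SIAM J. Comput.} 40, 2011.

\bibitem[Len91]{Len} H. W. Lenstra, Jr. Finding isomorphisms between finite fields. {\em Math. Comp.} 56, 1991.

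\bibitem[Liu26]{Liu} B. Liu. Zero-free half-planes for Hecke $L$-functions over number fields and Quasi-Riemann Hypothesis. arXiv:2610.26835.

\bibitem[MR83]{MR} N. Metropolis and G.-C. Rota. Witt vectors and the algebra of necklaces. {\em Adv. Math.} 50, 1983.

\bibitem[Ope26a]{OAIa} OpenAI. The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$. Preprint, github.com/openai/math, 2026.

\bibitem[Ope26b]{OAIb} OpenAI. Deterministic polynomial factorization over prime fields. Preprint, github.com/openai/math, 2026.

\bibitem[Rya98]{Rya} B. Ryabko. The fast enumeration of combinatorial objects. {\em Discrete Math. Appl.} 8, 1998.

\bibitem[Ser81]{Ser} J.-P. Serre. Quelques applications du th\'eor\`eme de densit\'e de Chebotarev. {\em Publ. Math. IH\'ES} 54, 1981.

\bibitem[Sho90]{Sho90} V. Shoup. New algorithms for finding irreducible polynomials over finite fields. {\em Math. Comp.} 54, 1990.

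\bibitem[SW17]{SW} J. Sawada and A. Williams. Practical algorithms to rank necklaces, Lyndon words, and de Bruijn sequences. {\em J. Discrete Algorithms} 43, 2017.

\bibitem[V\'el71]{Vel} J. V\'elu. Isog\'enies entre courbes elliptiques. {\em C. R. Acad. Sci. Paris} 273, 1971.

\bibitem[Wat69]{Wat} W. Waterhouse. Abelian varieties over finite fields. {\em Ann. Sci. \'Ecole Norm. Sup.} (4) 2, 1969.

\end{thebibliography}

\end{document}
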